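# Short proofs for upward pointset embeddings of planar st-graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Alegría et al. proved that upward pointset embeddability is NP-complete for graphs made of internally disjoint $st$-paths, but solvable in $O(n^{4k})$ time for planar $st$-graphs whose $st$-cutsets have at most $k$ edges. We give simpler proofs of both results. One explicit reduction, with no auxiliary paths, proves their hardness result and its analogue for trees. One bijection yields testing, construction and linear-delay enumeration, and lowers the testing and set-up time to $O(n^{3k-2})$ for $k\ge2$. We also give short proofs of their two remaining theorems, which concern monotone cycles.

## 1. Introduction

Let $S=\{p_1,\dots,p_n\}$ be a set of points with distinct heights ($y$-coordinates), numbered from bottom to top. Collinear points are allowed unless stated otherwise. Our digraphs are simple and connected and have at least two vertices.

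Two segments *conflict* if they share a point that is not an endpoint of both. An *upward pointset embedding* (UPSE) of a digraph $G=(V,E)$ on $S$ is a bijection $V\to S$ under which every edge, drawn straight, points upward and no two edges conflict.

A *planar $st$-graph* is an acyclic digraph with a unique source $s$ and a unique sink $t$ that has a planar embedding with $s$ and $t$ on the outer face. Every UPSE places $s$ on $p_1$ and $t$ on $p_n$. An *$st$-cutset* is a set of edges whose removal leaves exactly two components, one containing $s$ and the other $t$, with every removed edge directed from the first to the second.

### Previous results

Kaufmann, Mchedlidze and Symvonis [4] proved that deciding whether an UPSE exists is NP-complete. Arseneva et al. [2] proved this for directed trees with one vertex in a prescribed position. The strongest results that I know on the questions below are due to Alegría et al. [1]:

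1. The problem is NP-complete for unions of internally disjoint $st$-paths, and for trees made of directed paths sharing only their first vertex.
2. For planar $st$-graphs with maximum $st$-cutset size $k$, an UPSE can be found, if one exists, in $O(n^{4k})$ time and $O(n^{3k})$ space. All UPSEs can be listed with $O(n)$ delay, using $O(kn^{4k}\log n)$ set-up time and space.
3. For two $st$-paths and points in general position, existence is characterized by a convex hull condition.
4. The non-crossing monotone Hamiltonian cycles on $S$ can be listed with $O(n)$ delay, using $O(n^2)$ set-up time and space.

I know of no later simplification of their proofs.

### What is new

Items 1 and 2 form the main result of [1]. Theorems 1–4 below prove all four items at full strength. The only nontrivial external result used for items 1 and 2 is the NP-completeness of a textbook number problem.

| | Proof in [1] | Proof here |
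|---|---|---|
| 1 | Two reductions, with separator paths in one and separator leaves in the other | One reduction, whose graph has one path per input number and nothing else |
| 2 | Two tables, a recurrence, and a separate inductive proof for enumeration | One bijection, giving $O(n^{3k-2})$ time and space for testing and set-up |
| 3 | Induction with four cases and rerouting | Sorting by one ratio |
| 4 | An extensibility lemma and two tables | One test on runs of points, giving $O(n)$ space |

Two ideas come from [1]: making the degree of the source equal to the number of points it sees, and recording the edges that cross a horizontal sweep line. Enumeration through paths in a pruned acyclic digraph is standard; see, for example, [5]. Section 5 is close in spirit to the visibility-based counting of monotone polygons by Zhu et al. [6].

Coordinate comparisons, orientation tests and pointer operations take unit time. Space is measured in words.

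## 2. Hardness

**Theorem 1.** *Deciding whether an UPSE exists is NP-complete for planar $st$-graphs consisting of internally disjoint $st$-paths. It is also NP-complete for trees consisting of directed paths that share only their first vertex.*

Membership in NP is clear. We reduce from the following problem.

> **Pairing.** Given integers $a_1,\dots,a_{2b}\ge2$ and $c_1,\dots,c_b\ge2$ in unary, with $\sum a_i=\sum c_j$, can the $a_i$ be split into $b$ pairs with sums $c_1,\dots,c_b$?

This is a form of Numerical Matching with Target Sums, which is strongly NP-complete [3, problem SP17]. That problem has two lists of $b$ positive integers and $b$ positive targets, and each pair must take one number from each list. To convert it, let $K$ be the largest target. Add $1$ to each number in the first list, $K$ to each number in the second, and $K+1$ to each target. Any two numbers of the second list now sum to more than every target, so the requirement on the lists holds automatically.

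**Construction.** Let $G$ consist of $2b$ internally disjoint $st$-paths, the $i$-th having $a_i$ internal vertices. Put $o=(0,0)$ and $z=(2,5b)$. For $j=1,\dots,b$, put

$$q_j=(1,\,2j-1),\qquad C_j=\Big\{(x,\,2jx):\ x=1-\frac{r}{5bc_j},\ \ r=1,\dots,c_j-1\Big\}.$$

Thus $C_j$ is a short row of points on the line $y=2jx$, just left of the line $x=1$. The *group* $S_j=\{q_j\}\cup C_j$ has $c_j$ points, with distinct heights in $[2j-1,2j)$. Let $S=\{o,z\}\cup S_1\cup\dots\cup S_b$. The construction takes polynomial time.

**Proof of Theorem 1.** It suffices to show that the following are equivalent:

- (a) the Pairing instance has a solution;
- (b) $G$ has an UPSE on $S$;
- (c) the tree $G-t$ has an UPSE on $S\setminus\{z\}$.

*(a) ⇒ (b).* Let $a,a'$ be the pair with sum $c_j$. Draw the first path from $o$ through the lowest $a$ points of $C_j$ to $z$. Draw the second from $o$ through $q_j$ and the other $a'-1\ge1$ points of $C_j$ to $z$. Both are upward.

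These two paths meet only at $o$ and $z$. Below the line $y=2jx$, only the second is present. On that line, apart from $o$, they occupy disjoint intervals. Above it lie only their last edges, which join $z$ to different points of the line.

Each of these last edges has slope less than $5b$ and starts within distance $1/(5b)$ of the line $x=1$. It therefore crosses $x=1$ at a height between $2j$ and $2j+1$. So both paths lie in the union of the two triangles with apexes $o$ and $z$ and common base $\{1\}\times[2j-1,2j+1)$. For different $j$, these regions share only $o$ and $z$.

*(b) ⇒ (c).* The sink $t$ lies on the highest point $z$. Delete it.

*(c) ⇒ (a).* The root lies on $o$. It has $2b$ edges, and the other points lie on $2b$ rays from $o$, so each ray carries exactly one of these edges. Hence exactly two paths start in each group, and every segment $oq_j$ is an edge.

Suppose an edge goes from $S_i$ to another group $S_j$. It points upward, so $i<j$. It lies in the strip $0<x\le1$, starts below the line $y=(2j-1)x$, and ends on or above that line. It therefore meets the edge $oq_j$. This is a conflict unless its head is $q_j$, which is impossible because no vertex of $G-t$ has two incoming edges.

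So every path stays in its group, and the two paths in $S_j$ have $c_j$ non-root vertices in total. ∎

## 3. Bounded cutsets

Let $G$ be a planar $st$-graph whose largest $st$-cutset has $k$ edges. If $k=1$, then $G$ is a directed path, and sorting $S$ gives its unique UPSE.

**Theorem 2.** *Let $k\ge2$. In $O(n^{3k-2})$ time and space, one can decide whether $G$ has an UPSE on $S$ and find one if it does. After this computation, all UPSEs can be listed with $O(n)$ worst-case delay in the same space. The implied constants do not depend on $k$.*

Call $A\subseteq V$ an *ideal* if no edge enters $A$ from outside. Write $\partial A$ for the set of edges leaving $A$.

A *state* is a pair $(A,g)$, where $A$ is an ideal, say of size $i$, and $g$ assigns to each edge of $\partial A$ a segment $p_ap_b$ with $a\le i<b$. We require:

- (S1) no two of these segments conflict;
- (S2) if $0<i<n$, some segment starts at $p_i$ and some segment ends at $p_{i+1}$.

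Condition (S2) serves only to improve the running time.

Define an acyclic digraph $D$ on the states. It has an arc labelled $v$ from $(A,g)$ to $(A\cup\{v\},g')$, where $v\notin A$ and $i=|A|+1$, if

- $g$ and $g'$ agree wherever both are defined;
- under $g$, every edge entering $v$ ends at $p_i$;
- under $g'$, every edge leaving $v$ starts at $p_i$.

There is one state with $A=\varnothing$ and one with $A=V$. Call a directed path from the first to the second *complete*.

**Lemma.** *Complete paths correspond bijectively to UPSEs of $G$ on $S$. The path with labels $v_1,\dots,v_n$ corresponds to the placement $v_i\mapsto p_i$.*

*Proof.* Given an UPSE, let $A_i$ be the set of vertices on $p_1,\dots,p_i$, and let $g_i$ be the drawing of $\partial A_i$. Upwardness makes $A_i$ an ideal, and planarity gives (S1). Condition (S2) holds because every vertex but the top one has an outgoing edge, and every vertex but the bottom one has an incoming edge. These states form a complete path.

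Conversely, take a complete path, with ideals $A_i=\{v_1,\dots,v_i\}$. An edge $v_av_b$ has $a<b$, since $A_b$ is an ideal, and it belongs to $\partial A_i$ exactly when $a\le i<b$. By the arc conditions, it has the same segment in all these states, and that segment is $p_ap_b$. So the placement is upward and determines the path.

If the height ranges of two edges overlap in more than one value, the edges belong to a common $\partial A_i$, and by (S1) they do not conflict. Otherwise they can meet only at the top of one and the bottom of the other, which is not a conflict. ∎

**Proof of Theorem 2.** Build $D$. By one backward search, delete all states from which the final state cannot be reached. By the lemma, an UPSE exists exactly when the initial state survives. There are now no dead ends, and every complete path has $n$ arcs. Backtracking therefore lists all complete paths, and hence all UPSEs, with $O(n)$ delay. It remains to bound the cost of building $D$.

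*Counting ideals.* Let $A\ne\varnothing,V$ be an ideal. Every vertex of $A$ is reachable from $s$ within $A$, and every other vertex reaches $t$ outside $A$. So $\partial A$ is an $st$-cutset, and it determines $A$. Since $|E|\le3n$, the number of ideals other than $V$ is at most

$$N=\sum_{h=0}^{k}\binom{3n}{h}\le(9n/k)^k.$$

*Counting arcs.* Given $A$, the label $v$ has at most $k$ choices: it is $s$ if $A=\varnothing$, and otherwise it is the head of an edge of $\partial A$. The arc is then determined by the list of lower endpoints under $g$ and the list of upper endpoints under $g'$, since every endpoint not specified by these lists is $p_i$.

Each list has at most $k$ entries. By (S2), the first contains $p_{i-1}$ and the second contains $p_{i+1}$, unless the list is empty. So each has at most $kn^{k-1}$ choices, and there are at most $Nk^3n^{2k-2}$ candidate arcs.

*Building $D$.* List the ideals by adding one vertex at a time, starting from $\varnothing$. Storing their characteristic vectors in a trie, this takes $O(n^2)$ time per ideal. Test each candidate arc in $O(k^2)$ time. Identify equal states by radix sorting their descriptions, each consisting of $O(k)$ integers of size $O(n)$. The total time and space are

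$$O\big(Nk^5n^{2k-2}\big)=O\big(k^5(9/k)^k\,n^{3k-2}\big)=O(n^{3k-2}),$$

because $k^5(9/k)^k$ is bounded. ∎

A pointer needs $O(k\log n)$ bits, so the working space is $O(n^{3k})$ even when measured in bits.

## 4. Two paths

Let $h_L$ and $h_R$ count the points of $S\setminus\{p_1,p_n\}$ on the left and right boundary of the convex hull of $S$.

**Theorem 3.** *Suppose no three points of $S$ are collinear. Let $G$ consist of two internally disjoint $st$-paths $L$ and $R$ with $\ell$ and $r$ internal vertices, where $\ell+r=n-2\ge1$. Then $G$ has an UPSE with $L$ to the left of $R$ if and only if $\ell\ge h_L$ and $r\ge h_R$. Existence can be tested, and an UPSE constructed, in $O(n\log n)$ time.*

*Proof.* An internal vertex of $R$ cannot lie on the left hull boundary, since $L$ passes strictly to its left. Hence $\ell\ge h_L$, and symmetrically $r\ge h_R$.

For the converse, apply a horizontal shear and a translation to put $p_1$ and $p_n$ on the $y$-axis. Let $S^-$ and $S^+$ be the sets of points with $x<0$ and $x>0$. Since $|S^-|+|S^+|=\ell+r$, we may assume by symmetry that $\ell\le|S^-|$. If $S^-$ is empty, draw $L$ as the segment $p_1p_n$ and $R$ through all the points.

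Otherwise, write the left hull boundary as $x=f(y)$. The function $f$ is convex and piecewise linear. It vanishes at the heights of $p_1$ and $p_n$ and is negative between them. Give each point $(x,y)\in S^-$ the ratio $x/f(y)\in(0,1]$.

**Assign to $L$ the $\ell$ points of largest ratio**, breaking ties arbitrarily, and assign the other points of $S^-\cup S^+$ to $R$. Draw each path from $p_1$ to $p_n$ in order of height. Since $\ell\ge h_L\ge1$, the path $L$ contains all points of ratio $1$, and so all corners of the left hull boundary. Let $\lambda$ be the smallest ratio assigned to $L$.

All vertices of $R$ satisfy $x\ge\lambda f(y)$. Since $f$ is convex, so do all points of $R$. All vertices of $L$ satisfy $x\le\lambda f(y)$. Since $f$ is affine on the height range of each edge of $L$, so do all points of $L$.

Thus $L$ is nowhere to the right of $R$. As no three points are collinear, a common point other than $p_1,p_n$ would be a proper crossing, at which the paths would exchange sides. So the drawing is an UPSE.

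The algorithm computes the hull, tests both choices of left path, and sorts the ratios. ∎

## 5. Monotone Hamiltonian cycles

A *non-crossing monotone Hamiltonian cycle* on $S$, where $n\ge3$, consists of two upward polygonal paths from $p_1$ to $p_n$ that meet only at their ends and whose vertices together form $S$.

**Theorem 4.** *These cycles can be listed with $O(n)$ worst-case delay and $O(n)$ space, after $O(n^2)$ set-up time.*

*Proof.* Colour $p_2,\dots,p_{n-1}$ with the colours *left* and *right*. Each colour class, together with $p_1$ and $p_n$, defines an upward path. The cycles correspond bijectively to the *valid* colourings, those in which the left path is strictly left of the right path at every intermediate height. Both paths are straight between consecutive heights of $S$, so it suffices to check the heights of $p_2,\dots,p_{n-1}$.

If $p_{i+1},\dots,p_j$ is a maximal run of colour $\sigma$, the other path passes it along the edge $p_ip_{j+1}$. Hence a colouring is valid exactly when each maximal run satisfies

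$$p_{i+1},\dots,p_j\ \text{ lie strictly on side }\sigma\text{ of the line }p_ip_{j+1}.\tag{$*$}$$

Form a digraph with nodes $(i,\sigma)$ for $1\le i\le n-1$. Whenever $i<j$ and $(*)$ holds, it has an arc from $(i,\sigma)$ to $(j,\bar\sigma)$, where $\bar\sigma$ is the other colour. Valid colourings are exactly the paths from a node of index $1$ to a node of index $n-1$.

The arcs need not be stored. To find those leaving $(i,\sigma)$, scan $j=i+1,i+2,\dots$ while maintaining the leftmost and rightmost rays from $p_i$ through $p_{i+1},\dots,p_j$. This tests $(*)$ in constant time per value of $j$.

Call a node *live* if it can reach index $n-1$. For the set-up, scan from every node in decreasing order of index. Record whether it is live, and record its last arc to a live node. This takes $O(n^2)$ time and $O(n)$ space.

From each live node of index $1$, list the paths through live nodes in lexicographic order. To advance, back up to the latest node whose current arc is not its recorded last arc. Take its next arc to a live node, and then repeatedly take the first such arc. A fresh scan finds each required arc from index $i$ to index $j$ in $O(j-i)$ time. These costs sum to $O(n)$ along a path. ∎
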